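\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Genus zero surfaces with principal curvatures at most one and volume less than $3.24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\section{Introduction}
By a theorem of Pestov and Ionin \cite{PI}, a simple closed plane curve with curvature in $[-1,1]$ surrounds a unit disk, so none bounds less area than the unit circle. The analogous statement in space is false. Let $v_0$ be the infimum of the volumes bounded by smooth embedded spheres in $\mathbb R^3$ with principal curvatures in $[-1,1]$. Bolan \cite{Bolan} and Qiu \cite{Qiu2} showed that $v_0<3.70$, while the unit ball has volume about $4.19$.

In this note we construct such spheres bounding volumes arbitrarily close to
\[
v_*=\Big(\sqrt3-\frac\pi2\Big)\Lambda+\frac{4\sqrt2}{3}-\frac83(6\beta-\pi)\approx 3.2352,
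\]
where $\beta=\arcsin(1/\sqrt3)$ and $\Lambda\approx17.486$ is the explicit length \eqref{eq:Lambda}. We also prove that a closed connected surface of any genus with principal curvatures in $[-1,1]$ bounds a volume greater than $0.51$. Hence
\[0.51<v_0<3.24.\]
We do not determine $v_0$, and we do not expect either bound to be sharp.

Following \cite{Bolan}, we build a limiting body with a fat part, which carries the volume, and a thin part of thickness $0$. We thicken and smooth it at the end. To picture it, fold a sheet into the shape of a Z and punch a hole through all three layers. The layers are joined along the rim of the hole by a solid washer. The two narrow passages between the hole and the folds are plugged by corks.

In the earlier examples the corks are fitted to a round washer and a flat floor. Here the washer and the corks are both bent, so that they meet in the void between four mutually tangent unit balls. Everywhere else the cross-section of the fat part is the region between three mutually tangent unit circles. The main difficulty is to attach a thin part to this tighter shape.

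\subsection{History}
Lagunov \cite{Lagunov} proved that a closed connected surface with principal curvatures in $[-1,1]$ surrounds a ball of radius $2/\sqrt3-1$. For spheres, Lagunov and Fet \cite{LF} raised this to $\sqrt6/2-1$, the radius of the ball that fits between four mutually tangent unit balls. Both radii are sharp. The second gives $v_0>0.047$, the best earlier lower bound that we know.

The volume question is due to Burago and Petrunin. Petrunin found a genus two example of volume about $3.30$ (see \cite{Qiu1}). Matveev improved it so that only a washer of volume about $1.44$ remains \cite{MO}. Qiu \cite{Qiu1} and Petrunin \cite{MO} suggested plugging the handles, and Petrunin described an ``optimal cork'' of volume about $0.856$. Qiu \cite{Qiu1} and Tao \cite{MO} ruled out counterexamples that are star-shaped or lie in an open ball of radius $2$.

Bolan \cite{Bolan} and Qiu \cite{Qiu2} then carried out the plugging, using corks of volume about $1.13$. As Qiu notes, the result is a thickened Bing's house. We keep this arrangement, as well as Matveev's and Petrunin's cross-sections. The junction, the modified cork and the thin part are new. Our value is within $3\%$ of the total $3.15$ for Matveev's washer and two optimal corks, which was proposed in \cite{MO} as a target. Our lower bound starts from Lagunov's analysis of the cut locus.

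\section{A modified washer}
Call a surface \emph{admissible} if it is $C^1$, piecewise smooth, and has principal curvatures in $[-1,1]$.

Take an equilateral triangle of side $2$ and delete the open unit disks about its vertices. What remains is a \emph{deltoid} of area $\sqrt3-\pi/2$. We will move the triangle perpendicularly to its own plane. The arcs of the deltoid then sweep out three \emph{faces}, and its cusps trace three \emph{seams}. Along a seam two faces are tangent, with normal parallel to the corresponding side of the triangle. The thin part will be attached along the seams.

\begin{lemma}\label{lem:roll}
Rotate the triangle about a line in its plane that misses it. Suppose each vertex is either at distance at least $2$ from the line, or is a point of the triangle nearest to the line. Then the faces are admissible, and the deltoid sweeps out a volume equal to $\sqrt3-\pi/2$ times the length of the path of its centroid. The same conclusions hold for a perpendicular translation.
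\end{lemma}
\begin{proof}
Let $f$ be the signed distance to the line, positive on the triangle. At the point $c+a$ of the arc centered at the vertex $c$, the principal curvatures are, up to sign, $1$ and $(f(c+a)-f(c))/f(c+a)$. The second lies in $[-1,1]$ exactly when $f(c)\ge0$ and $f(c+2a)\ge0$. Either hypothesis on $c$ gives this. The volume formula is Pappus's theorem, and the case of a translation is clear.
\end{proof}

Note that $\cos\beta=\sqrt{2/3}$, and that $2\beta$ is the dihedral angle of a regular tetrahedron. Put
\[
r_1=2-\sqrt3,\qquad r=\frac7{25},\qquad R=r+\sqrt3\approx2.01205,\qquad \varrho=1+\frac{2r}{\sqrt3},
\]
\[
\delta=\frac1{\cos\beta}\Big(\sqrt3+2\cos\beta-\frac{10}3+\frac r9\Big)\approx0.07694,
\]
\[
e(\phi)=(\cos\phi,\sin\phi,0),\qquad w=(\sin\beta,-\cos\beta,0),\qquad n_0=\tfrac12(\sqrt2,1,1).
\]
A point has \emph{longitude} $\phi$ about a vertical line if it lies in the horizontal direction $e(\phi)$ from that line. The body will be symmetric under reflection in the \emph{mirror plane} $y=0$, and under the half-turn
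\[\iota(x,y,z)=(-\delta-x,\,y,\,-z).\]
Points of the mirror plane are written $(x,z)$. The \emph{shadow} of a set is its orthogonal projection to this plane.

Start with the triangle $c_0=(-\delta,r,0)$, $c_\pm=(-\delta,R,\pm1)$, and make three moves.
\begin{enumerate}
\item Translate by $\delta e_x$.
\item Rotate about the $z$-axis through $\pi/2-\beta$, until $c_0=re(\beta)$ and $c_\pm=Re(\beta)\pm e_z$. The triangle is now moving in the direction $w$, and $c_+-c_0=2n_0$.
\item Continue by rotating through $\pi-4\beta$ about the line $L$ with direction $n_0$ that passes through
\[O=\tfrac r{\sqrt3}\,e_z\qquad\text{and}\qquad O'=Re(\beta)+\varrho e_z.\]
\end{enumerate}
The distances of $c_0,c_+,c_-$ from the axis are $r,R,R$ in move 2 and $r,r,R$ in move 3, so Lemma~\ref{lem:roll} applies. We call the seams on the sides $c_0c_+$, $c_0c_-$ and $c_+c_-$ the \emph{upper}, \emph{lower} and \emph{floor} seams.

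The angle $\pi-4\beta$ has cosine $7/9$ and sine $4\sqrt2/9$. So move 3 displaces a point of the triangle at distance $f$ from $L$ by $f\cdot(\sqrt6/9,-1/\sqrt3,\sqrt3/9)$. The vertices end at
\[
p_0=\tfrac r9(4\sqrt6,0,\sqrt3),\qquad p_+=p_0+(\sqrt2,1,1),\qquad p_-=p_0+(\tfrac{4\sqrt2}3,0,-\tfrac23).
\]
Together with the mirror image $p_+'$ of $p_+$, these span a regular tetrahedron of side $2$. The \emph{junction} $T$ is this tetrahedron with the open unit balls about its vertices deleted. It is bounded by four deltoids and four spherical triangles. The triangles are tangent to the faces of any solid swept perpendicularly from one of the deltoids.

Let $W$ be the solid swept in moves 1 and 2, together with its image under $\iota$. Let $J$ be the solid swept in move 3, together with $T\cap\{y\ge0\}$.

Throughout move 3, the line $c_0c_-$ passes through $O$ and the line $c_+c_-$ passes through $O'$. So the lower and floor seams of this move lie on the spheres of radius $\varrho$ about $O$ and $O'$. Its upper seam is an arc of radius $r$ in a plane perpendicular to $L$. These spheres and this plane are tangent to the faces along the seams. Moreover
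\begin{equation}\label{eq:cones}
J\subset K\cap K',
\end{equation}
where $K,K'$ are the solid cones of half-angle $\pi/3$ with apexes $O,O'$ and axis directions $n_0,-n_0$. Indeed, both cones contain all the vertices involved.

\section{Construction of a cork}
Two deltoids of $T$ belong to the washer and its mirror image. The cork joins the other two.

In the mirror plane put $u(\theta)=(\cos\theta,\sin\theta)$, and let $m=p_0+(\sqrt2,1)$ be the midpoint of $p_+p_+'$. Then
\[p_0=m+\sqrt3\,u(\pi+\beta),\qquad p_-=m+\sqrt3\,u(3\beta-\pi),\]
where $u(3\beta-\pi)=\frac19(\sqrt6,-5\sqrt3)$. Let $\gamma$ be the curve that starts at $m$, runs clockwise with outward normal $u=u(\theta)$, and consists of
\begin{itemize}
\item an arc of radius $r_1$, on which $\theta$ falls from $\pi+\beta$ to $\pi$;
\item a vertical segment of length $\frac{2\sqrt3}5r_1$;
\item an arc of radius $r_1$, on which $\theta$ falls from $\pi$ to $3\beta-\pi$;
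\item a tangent segment of length $\frac{4\sqrt2}5r_1$.
\end{itemize}
The two arcs have total displacement $\frac{r_1}9(4\sqrt6,-2\sqrt3)$, and the two segments have the opposite one. So $\gamma$ is a closed convex curve with a single corner, at $m$.

Move the triangle with vertices $\gamma\pm e_y$ and $X=\gamma+\sqrt3u$ along $\gamma$. It leaves $T$ through $p_+p_+'p_0$ and returns through $p_+p_+'p_-$. On the arcs its vertices are at distances $r_1,r_1,2$ from the axis, so Lemma~\ref{lem:roll} applies. The \emph{cork} $C$ is the swept solid, together with a flat membrane filling $\gamma$. We call its seam in $y>0$ the \emph{cork seam}. The first arc of $\gamma$ has center
\begin{equation}\label{eq:o}
o=p_0+2u(\beta)\approx(1.93783,\,1.20859).
\end{equation}
In particular $X_x\ge o_x-2>-\delta$ throughout.

The fat part consists of the solids of the three moves, the junction, the cork, and their images under the two symmetries.

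\begin{lemma}\label{lem:vol}
These solids have total volume $v_*$, where
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda={}&2\delta+4\Big(r+\frac2{\sqrt3}\Big)\Big(\frac\pi2-\beta\Big)+4\Big(r+\frac1{\sqrt3}\Big)(\pi-4\beta)\\
&+2\Big[\Big(2-\frac2{\sqrt3}\Big)(2\pi-2\beta)+\frac{2\sqrt3+4\sqrt2}5\,r_1\Big].
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The four terms are the lengths of the centroid paths in two copies of move 1, four of move 2, four of move 3, and two corks. They are approximately $0.15388$, $5.48237$, $2.33087$ and $9.51887$. A regular tetrahedron has solid angle $6\beta-\pi$ at each vertex, so each of the two junctions has volume $\frac{2\sqrt2}3-\frac43(6\beta-\pi)\approx0.20776$.
\end{proof}

\section{Construction of the sheet}
We now span all the remaining seams by one admissible disk, the \emph{sheet}. We work in $y\ge0$. First we build a disk $S$ attached to the upper seam, the cork seam, and the floor seam of move 3. Let $\ell$ be the vertical line through $(-\delta,0,0)$, and put
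\[
s=\sqrt{1+t^2},\qquad n(\phi,t)=\frac{e(\phi)+te_z}s,\qquad t_*=\frac1{\sqrt3}.
\]

\paragraph{The collar.}
In the plane of each triangle of the cork, write $\nu=\cos\psi\,u-\sin\psi\,e_y$. The normal at the cork seam is $\nu$ with $\psi=\pi/6$. Define $\psi(u)$ by
\[\tan\psi(u)=\max(-u_x,0)\tan\beta,\]
so that this value of $\psi$ makes $\nu$ perpendicular to $w$ when $u_x\le0$. We have $\psi(u)\ge\pi/6$ exactly when $|\theta-\pi|\le\beta$. Prolong the cusp by the following circular arc, with $\psi$ running from $\pi/6$ to $\psi(u)$:
\begin{align}
&X-\nu &&\text{if }|\theta-\pi|\le\beta,\label{eq:collar1}\\
&\gamma-ru+(1+r/\sqrt3)e_y+\varrho\nu&&\text{otherwise.}\label{eq:collar2}
\end{align}
These arcs form the \emph{collar}. Over the arcs of $\gamma$, the principal radii of \eqref{eq:collar1} are $1$ and $2/\cos\psi-1$ in absolute value. Those of \eqref{eq:collar2} are $\varrho$ and $\varrho-(r-r_1)/\cos\psi$, which have the same sign and exceed $1$. Over the segments of $\gamma$ the second radius is infinite. So the collar is admissible.

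\paragraph{The side strip.}
Where $u_x\le0$, draw the lines parallel to $w$ through the free edge of the collar. They form a cylinder $Y$ tangent to the collar. Its normal is $-\nu=n(\beta,t)$, where $t$ falls from $t_*$ to $-\infty$. Over the vertical segment of $\gamma$ it has a flat part, with $t=0$.

For $0\le t\le t_*$ the center $X$ lies on the circle of radius $2$ about $o$. So the points $p$ of $Y$ with normal $n(\beta,t)$ satisfy
\begin{equation}\label{eq:h}
s\langle p,n\rangle=h(t)+s,\qquad h(t)=o_x\cos\beta+o_zt-2\sqrt{2/3+t^2}.
\end{equation}
The radius of curvature of $Y$ is $-s^3h''-1$ in absolute value, and
\begin{equation}\label{eq:hpp}
-s^3h''=\frac43\Big(\frac{1+t^2}{2/3+t^2}\Big)^{3/2}\ge\Big(\frac43\Big)^{5/2}>2\qquad(|t|\le t_*).
\end{equation}
The same calculation covers $-t_*\le t\le0$. For $t<-t_*$, the radius of the tangent cylinder $Y$ lies between the two principal radii of \eqref{eq:collar2}. Thus the cross-section of $Y$ is a regular convex curve with curvature less than $1$. In particular the rulings are transverse to the edge of the collar. The cross-section ends with a horizontal tangent, at a height $H\approx2.71$.

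\paragraph{The upper tube.}
Consider the part of $Y$ with $t\le0$, including the flat part. Keep the segment of each ruling between the collar and the half-plane of longitude $\beta$ about $\ell$. These segments leave the collar in the direction $-w$. Their length is $(X_x+\delta)\sin\beta>0$ in case \eqref{eq:collar1}, and at least $2\sin\beta-(1+r/\sqrt3)\cos\beta>0$ in case \eqref{eq:collar2}.

Revolve the curve of their endpoints about $\ell$, from longitude $\beta$ to longitude $\pi$. This curve is nearest to $\ell$ along its vertical part. By the choice of $\delta$, the distance there is
\begin{equation}\label{eq:neck}
h(0)+1+\delta\cos\beta=R-1>1.
\end{equation}
So the surface of revolution is admissible. Its lower edge is an arc of radius $R-1$ at height $o_z$.

\paragraph{The lower tube on the left.}
At longitudes $\pi/2\le\phi\le\pi$ about $\ell$, continue down along the cylinder of radius $R-1$ to height $1$. Then continue along the torus
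\[-\delta e_x+Re(\phi)+e_z-n(\phi,t),\qquad0\le t\le t_*,\]
which is admissible because $R>2$. For $\phi\le\pi-\beta$, its lower edge is part of the upper seam of $W$.

The whole of this edge lies on the sphere of radius $\varrho$ about $\iota O$, and the torus is tangent to the sphere there. The upper seam of $\iota J$ lies on the same sphere. Add the small triangle on this sphere bounded by that seam, the rest of the edge, and the mirror plane. Apart from the seam, it lies outside $\iota K$.

\paragraph{The lower tube on the right.}
Here we must pass from a seam centered on the $z$-axis to a cylinder centered on $\ell$. For $0\le t\le t_*$ put
\[g(t)=h(t)-(R+t-2s),\qquad G=\frac g{\cos\beta},\qquad k=o_z-1.\]
From \eqref{eq:o}, \eqref{eq:hpp} and \eqref{eq:neck} we get
\[
G(0)=-\delta,\quad G(t_*)=0,\quad g'(0)=k,\quad g'(t_*)=\frac{\sqrt3r}9,\quad g''<0.
\]
In particular $g'>0$. Using $2s\le2+t^2$ and $2/3+t^2\le1$, we also get
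\begin{equation}\label{eq:b}
\begin{split}
b(t):=R-\frac2s-tg'(t)&=R-2s+\frac{2t^2}{\sqrt{2/3+t^2}}-kt\\
&\ge R-2+t^2-kt\ge R-2-\frac{k^2}4>0,
\end{split}
\end{equation}
since $R-2>0.012$ and $k^2/4<0.011$.

Write $\xi=e_z-te(\phi)$. For $\beta\le\phi\le\pi/2$ and $0\le t\le t_*$, define
\[
P(\phi,t)=Re(\phi)+e_z-n(\phi,t)+G(t)e_x+G'(t)\cos\phi\;\xi.
\]
With $e'=e'(\phi)$ we have $n_\phi=e'/s$ and $n_t=\xi/s^3$, while
\begin{align*}
P_\phi&=(R-1/s-tG'\cos\phi)\,e'-G'\sin\phi\;\xi,\\
P_t&=-G'\sin\phi\;e'-(s^{-3}-G''\cos\phi)\,\xi.
\end{align*}
So $n$ is normal to $P$. In the orthonormal frame $e',\xi/s$, the symmetric matrix $dP\circ(dn)^{-1}$ has diagonal entries
\[
s(R-tG'\cos\phi)-1\ge1+sb>1\qquad\text{and}\qquad-1+s^3G''\cos\phi\le-1.
\]
Hence one eigenvalue is at least $1$ and the other is at most $-1$. The eigenvalues are the principal radii, so $P$ is an admissible immersion.

Attach a tangent ruled strip to each edge of $P$, as follows. The signs of the diagonal entries show that each strip lies on the far side of its edge.
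\begin{itemize}
\item From $t=0$, go straight up to height $o_z$. Since $P(\phi,0)=-\delta e_x+(R-1)e(\phi)+(1+G'(0)\cos\phi)e_z$, this completes the cylinder below the upper tube.
\item From $\phi=\pi/2$, go in the direction $-e_x$ to the plane $x=-\delta$. This strip lies on a unit cylinder. It meets the torus, and its lower edge is the upper seam of move 1.
\item From $t=t_*$, move by $-G'(t_*)\cos\phi\;\xi$, which leads to the upper seam of move 2. This strip lies on the cone tangent to the faces along that seam. By \eqref{eq:b} it stays at distance more than $\sqrt3/2$ from the $z$-axis, so its curvature is less than $1$.
\item From $\phi=\beta$, go in the direction $w$ to the collar. The point $P(\beta,t)$ satisfies \eqref{eq:h}, so this strip is the part of $Y$ with $0\le t\le t_*$. Its rulings have length $b(t)\tan\beta>0$.
\end{itemize}
The last two strips end in segments issuing from $P(\beta,t_*)$, and both have normal $n_0$ there. These segments lead to the two ends of the upper seam of move 3. Add the \emph{flat triangle} that they bound together with this seam. It lies in the circular sector of radius $r$ spanned by the seam.

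\paragraph{The last patch.}
The final arc of the collar has center $O'$ and radius $\varrho$. On the sphere of this center and radius, add the small triangle whose vertices lie in the directions $-e_z$, $p_--p_+$ and $u(3\beta-\pi)$. Its sides are the floor seam of move 3, the final arc of the collar, and an arc of the great circle perpendicular to $e_y$. Apart from the seam, it lies outside $K'$.

This completes the disk $S$. It is admissible, is tangent to the faces along the seams, and meets the mirror plane at right angles. Its normal has positive $y$-component at all interior points.

\paragraph{The wall.}
The rest of $\partial S$ consists of the great circle arc just mentioned, the free edge of the collar where $u_x\ge0$, the top ruling of $Y$, and the top edge of the upper tube. Along all of these the tangent plane contains $e_y$. Their shadow is a convex curve that leaves the $x$-axis at $x=R\cos\beta$, turns through $\pi$ with radii greater than $1.3$, and then runs left along $z=H$.

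Join this curve to its image under $\iota$ along the $x$-axis, to form a Z. Prolong both ends horizontally, and connect them underneath by a large convex arc. This gives a simple closed $C^1$ curve $\zeta$ with curvature $|\kappa|<1$, inside which a disk of radius $1.3$ rolls freely.

Over each point of $\zeta$ erect a segment parallel to $e_y$ and ending at $y=10$. It starts on $\partial S$, on $\partial(\iota S)$, on the floor seam of $W$, or, over the added part of $\zeta$, on the mirror plane. Call this surface the \emph{wall}.

Cap it off as follows. For $0\le\chi\le\pi/2$, place the inner parallel curve of $\zeta$ at distance $1-\cos\chi$ in the plane $y=10+\sin\chi$, and fill the last curve with a flat lid. The rounded part has principal curvatures $1$ and $\kappa\cos\chi/(1-\kappa+\kappa\cos\chi)$, so it is admissible.

The capped wall is a disk, and $S$ and $\iota S$ are each glued to it along one arc. The union is a disk that meets the mirror plane in a single boundary arc. Together with its mirror image it therefore forms an admissible disk. This is the sheet.

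\section{The final assembly}
The limiting body is the union of the fat part, the two membranes and the sheet.

\begin{lemma}\label{lem:emb}
The sheet is embedded, and the pieces of the limiting body meet only where they were glued.
\end{lemma}
\begin{proof}
By symmetry we may work in $y\ge0$, and need only check one of each pair of cases exchanged by $\iota$. Let $Q$ be the sector of the mirror plane with vertex $m$ and edges through $p_0$ and $p_-$. The shadow of $C$ consists of the points within $\sqrt3/2$ of the membrane that are not interior to $Q$.

\emph{The sheet and the corks.} The shadow of $\partial S$ consists of five arcs:
\begin{enumerate}
\item[(i)] the upper seam, a graph over the $x$-axis that rises from about $(-1.32,0.28)$ to about $(1.01,0.55)$;
\item[(ii)] the cork seam, the convex curve at distance $\sqrt3/2$ from $\gamma$, which climbs from there and comes round to about $(1.95,0.22)$;
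\item[(iii)] the floor seam of move 3, which descends inside $Q$ to $(R\cos\beta,0)$;
\item[(iv)] the part of $\zeta$ that passes around (ii) and (iii) and then runs along $z=H$;
\item[(v)] the section of $S$ by the mirror plane, which lies in $x<-1$.
\end{enumerate}
These form a simple closed curve. For the pairs (i), (v) and (iii), (iv), note that near the common endpoint one arc is the outline of a sphere and the other is the shadow of a curve on that sphere.

Projection is a local homeomorphism on the interior of $S$. By degree, $S$ is therefore a graph over the closed Jordan domain $\Omega$ bounded by this curve. The shadow of $C$ misses $\zeta$, and meets $\Omega$ only along (ii). The domain $\Omega$ meets $\zeta$ only along (iv). Both $S$ and $C$ lie in $z>0$, except for the endpoint of (iii). This settles all pairs among $S$, $\iota S$, $C$, $\iota C$ and the wall.

\emph{The solid $W$.} It lies between the half-planes of longitude $\beta$ about the $z$-axis and $\pi-\beta$ about $\ell$. It satisfies $-\delta-R\cos\beta\le x\le R\cos\beta$, and $|z|<1/2$ off its seams. The solid $J$ has longitudes in $[0,\beta]$ about the $z$-axis. The cork has $|y|\le1/2$ and $x>0.8$, so its longitudes are less than $\beta$. The points of $S$ below height $1/2$ either have $x\ge R\cos\beta$, or lie in the triangle about $\iota O$, which is beyond the second half-plane. The only part of the wall over the shadow of $W$ is the part in $z=0$, which runs outward from the floor seam.

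\emph{The solid $J$.} It lies in $x>0$, so it misses $\iota J$ and $\iota C$. It also lies in $z\ge-1/2$, because move 3 goes upward.

During move 3 the direction of motion turns from $w$ to $(\sqrt3/9,-\sqrt{2/3},2\sqrt6/9)$. Its inner product with the final tangent of $\gamma$ stays negative. Its inner product with the initial tangent of $\gamma$ is the sine of an angle that increases through an interval symmetric about $0$. Integrating back from the final position shows that the shadow of $J$ lies in $Q$. Outside $T$, it reaches $\partial Q$ only at the initial point of the upper seam, where $y>1/2$. So $J$ meets $C$ only in the two deltoids where they were glued.

The edges of $Q$ cross $\Omega$ only under a chord of the flat triangle and under the final arc of the collar. With the bounds on $z$ and on longitude, this leaves four parts of the sheet that could meet $J$ away from $W$. They are the flat triangle, the triangles about $O$ and $O'$, and the wall over the latter.

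The two spherical triangles are excluded by \eqref{eq:cones}. So is that part of the wall, since a point outside $K'$ stays outside when moved in the direction $e_y$. Finally, off its seam the flat triangle is at distance less than $r$ from $L$, and it lies before the plane where move 3 ends. The solid of move 3 is at distance at least $r$ from $L$, and $T$ lies beyond that plane.
\end{proof}

\begin{theorem}\label{thm:upper}
There are smooth embedded spheres in $\mathbb R^3$ with principal curvatures in $[-1,1]$ that bound volumes arbitrarily close to $v_*\approx3.2352$.
\end{theorem}
\begin{proof}
Glue together the spherical triangles of the two junctions, the faces, and both sides of the sheet and of each membrane. This gives a closed surface $M$ with an admissible immersion $F$ and an outward unit normal $N$.

The junctions contribute eight triangles. They are joined by four tubes, namely the two halves of the washer and the two corks, and each tube contributes three bands. The thin part contributes six disks. So $M$ has Euler characteristic $8-12+6=2$.

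Label each triangle by the center of its sphere. The bands of the washer join $p_0$ to $\iota p_0$, join $p_+$ and $p_+'$ to $\iota p_-$, and join $\iota p_+$ and $\iota p_+'$ to $p_-$. The corks join $p_0$ to $p_-$, and $\iota p_0$ to $\iota p_-$. Hence $M$ is connected, and so it is a sphere.

By Lemma~\ref{lem:emb}, $F$ is injective except over the thin part and the seams. Near any point of these, the body is the region between two tangent $C^{1,1}$ graphs, and $N$ points away from that region on both graphs. By compactness, $F+\varepsilon N$ is an embedding for small $\varepsilon>0$. Its image is a $C^{1,1}$ sphere with principal curvatures at most $1/(1-\varepsilon)$ in absolute value. By Lemma~\ref{lem:vol}, the volume it bounds tends to $v_*$ as $\varepsilon\to0$.

Now mollify the signed distance function of this sphere. The new zero set is a smooth sphere, and its volume and curvature bound are as close as we like to the old ones. A dilation by a factor tending to $1$ brings the principal curvatures into $[-1,1]$.
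\end{proof}

\section{A lower bound}
\begin{theorem}\label{thm:lower}
Let $V\subset\mathbb R^3$ be a compact body bounded by a smooth connected surface $\Sigma$ with principal curvatures in $[-1,1]$. Then $\operatorname{vol}V>0.51$.
\end{theorem}

Let $d$ be the distance to $\Sigma$ on $V$, and put $q=1+d$. A ball of radius $1/2$ has volume $\pi/6>0.52$, so we may assume $d<1/2$.

Call the points $p_i\in\Sigma$ nearest to $x\in V$ its \emph{feet}. Put $c_i=p_i+N(p_i)$, where $N$ is the outward unit normal, so that $|x-c_i|=q$. The following estimate underlies Lagunov's theorem \cite{Lagunov}. We include a proof.

\begin{lemma}\label{lem:feet}
Distinct feet of a point satisfy $|c_1-c_2|\ge2$.
\end{lemma}
\begin{proof}
Take the point as the origin, and put $a=\sqrt{q^2-1}<2-d$. On $\Sigma$ let $\rho=|p|$ and $\sigma=\langle p,N\rangle$. The curvature bound gives $|\nabla\sigma|\le\rho|\nabla\rho|$. Along the gradient lines of $\rho$ leaving $p_i$ we therefore have $|\sigma-d|\le(\rho^2-d^2)/2$. Hence
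\[0<\sigma_0:=\frac{a^2-\rho^2}2\le\sigma<\rho\qquad\text{for }d<\rho<a.\]
It follows that the component $D_i$ of $\Sigma\cap\{\rho<a\}$ through $p_i$ contains no other critical point of $\rho$, and is transverse to the rays from the origin. In particular $D_1\ne D_2$.

Cut $D_i$ by a plane through $0,p_1,p_2$, and follow the section from $p_i$ towards the other foot. It is a polar graph with $|\rho'|\le\rho\sqrt{\rho^2-\sigma_0^2}/\sigma_0$. The unit circle about $c_i$ gives equality here, and it reaches $\rho=a$ after an angle $\arcsin(1/q)$. So each graph extends through at least this angle.

Suppose the angle between the feet is less than $2\arcsin(1/q)$. Then the two graphs have overlapping domains. Each starts at the least possible radius $d$ and can end only by tending to radius $a$, so they must meet. This contradicts $D_1\ne D_2$. The angle is therefore at least $2\arcsin(1/q)$, which gives the claim.
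\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a generic smooth surface, the feet of every point are affinely independent. This is a standard consequence of transversality; see \cite{Yomdin}. By perturbing and rescaling, it suffices to prove $\operatorname{vol}V\ge0.513$ in this case.

Since $d<1$, near any interior point $d$ is the minimum of smooth functions $d_i$, one for each foot. Put $f=q^2/2$ and $f_i=(1+d_i)^2/2$. Then
\begin{equation}\label{eq:hess}
\nabla f_i=x-c_i,\qquad \nabla^2d_i\le\frac1q,\qquad-\frac q{2-q}\le\nabla^2f_i\le1.
\end{equation}
The points with more than one foot form a compact set $Z$. It consists of smooth surfaces, edges and vertices, whose points have two, three and four feet respectively. Let $\Gamma$ be the union of the edges and vertices. If $\Gamma$ were empty, $Z$ would be a closed surface in $\mathbb R^3$ and $\Sigma$ would be the union of its two sides. Since $\Sigma$ is connected, $\Gamma$ is nonempty.

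\emph{From $V$ to $Z$.} The segments from the surfaces of $Z$ to their feet have disjoint interiors. They leave $Z$ at an angle whose sine is $|c_1-c_2|/2q\ge1/q$. By \eqref{eq:hess}, the volume element at distance $\tau$ along such a segment is at least $q^{-1}(1-\tau/q)^2$. Integrating on both sides of $Z$ gives
\[\operatorname{vol}V\ge\int_Z\tfrac23(1-q^{-3}).\]

\emph{From $Z$ to $\Gamma$.} On a surface of $Z$ we have $f=(f_1+f_2)/2$. The gradient $x-(c_1+c_2)/2$ of the right side is tangent to $Z$. So \eqref{eq:hess} and Lemma~\ref{lem:feet} give
\[\Delta_Zf\le2,\qquad|\nabla_Zf|^2\le q^2-1.\]
The function
\[\Psi(q)=\frac13\Big(1-\frac2{q(q+1)}\Big)\]
is nonnegative, increasing and concave for $q\ge1$. Therefore
\[
\operatorname{div}_Z(\Psi\,\nabla_Zf)\le2\Psi+\frac{q^2-1}q\,\Psi'=\tfrac23(1-q^{-3}).
\]
At a point of an edge, let the triangle $c_1c_2c_3$ have angles $\alpha_1,\alpha_2,\alpha_3$ and circumradius $R_c\le q$. The edge is perpendicular to this triangle. In each adjacent surface, the outward conormal derivative of $f$ is the signed distance $R_c\cos\alpha_i$ from the circumcenter to the corresponding side. The divergence theorem gives
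\begin{equation}\label{eq:flux}
\operatorname{vol}V\ge\int_\Gamma\Psi\,R_c\,(\cos\alpha_1+\cos\alpha_2+\cos\alpha_3).
\end{equation}

\emph{The curvature of $\Gamma$.} Let $\kappa$ be the curvature vector of an edge. Differentiate $f_i-f_j=0$ twice along the edge. By \eqref{eq:hess} this gives $|\langle\kappa,c_i-c_j\rangle|\le2/(2-q)$. The vector $\kappa$ is parallel to the plane of the triangle. The sides of the triangle are at least $2$, so its altitudes, and hence its width, are at least $2/R_c$. Thus
\[R_c\ge(2-q)|\kappa|.\]

At a vertex, the four edges leave along the outer normals of the tetrahedron $c_1c_2c_3c_4$. So no nonzero linear function has an extremum on $\Gamma$ at a vertex. Almost every direction is therefore perpendicular to the edges at two or more points. As in Fenchel's theorem, Crofton's formula gives $\int_\Gamma|\kappa|\ge2\pi$.

\emph{The constant.} By the law of sines, every $\alpha_i$ is at least $\alpha=\arcsin(1/q)$. In particular $q\ge2/\sqrt3$ on $\Gamma$. We have $\sum\cos\alpha_i=1+4\prod\sin(\alpha_i/2)$, and the product is log-concave. So the sum is least at the angles $\alpha,\alpha,\pi-2\alpha$, where it equals $1+2\cos\alpha-2\cos^2\alpha$. This is at least $1.48$ for $q\le5/4$, and at least $1.37$ for $q\le3/2$.

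The function $(2-q)\Psi(q)$ is concave. Its values at $q=2/\sqrt3$, $5/4$ and $3/2$ exceed $0.0552$, $0.072$ and $0.077$ respectively. So the integrand in \eqref{eq:flux} is at least $1.48\cdot0.0552\,|\kappa|$ everywhere, and
\[\operatorname{vol}V\ge2\pi\cdot1.48\cdot0.0552>0.513.\qedhere\]
\end{proof}

\end{document}
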